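\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
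\newcommand{\sF}{\mathsf{F}}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\Span}{\mathsf{Span}}
\newcommand{\Com}{\mathsf{Com}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\inc}{\mathrm{in}}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator*{\hocolim}{hocolim}

\title{Norms and additivity for equivariant little disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For a finite group $G$, we define Boardman--Vogt tensor products of equivariant $\infty$-operads indexed by finite $G$-sets, and we prove that the little disks operads are additive for all of them. Binary tensor products give the equivariant Dunn additivity theorem $\bE_V\otimes\bE_W\simeq\bE_{V\oplus W}$. Orbits give norms of operads, and an equivalence $N_H^G\bE_V\simeq\bE_{\Ind_H^GV}$. In particular, the little disks operad of the regular representation is the norm of the associative operad.

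We also show that the $G$-commutative operad is the norm of the commutative operad, and we describe the algebras over the little disks operad of any permutation representation as multisimplicial Segal objects.
\end{abstract}

\tableofcontents

\section{Introduction}

Many algebraic structures arise by placing several simpler structures on one object and asking that they commute with each other. On operads this is encoded by the Boardman--Vogt tensor product, and the basic computation is the additivity theorem for little disks,
\begin{equation}\label{DUNN}
\bE_m\otimes\bE_n\simeq\bE_{m+n}.
\end{equation}
It is due to Dunn \cite{Du88} for the point-set tensor product of little cubes operads (see also \cite{BM25}) and to Lurie \cite[Thm. 5.1.2.2]{HA} for $\infty$-operads. These are different theorems, because the point-set tensor product is not homotopy invariant. Lurie's version removes the geometry from the notion of an $\bE_n$-algebra, which becomes an object with $n$ interchanging associative multiplications.

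Now let $G$ be a finite group. An orthogonal representation $V$ has a little disks $G$-operad $\bE_V$, which acts on $V$-fold loop spaces \cite{GM17} and provides the coefficients of genuine factorization homology \cite{Ho19}. As Blumberg and Hill explained in \cite{BH15}, the arities of a $G$-operad are the finite $H$-sets for $H\leq G$, and operations whose arity is a non-trivial orbit induce norm maps. The operad $\bE_V$ has such operations for the orbits that embed in $V$ \cite{Hi17}. A homotopy coherent theory of operads with norm maps was initiated by Pereira \cite{Pe18} and developed by Bonventre and Pereira \cite{BP21,BP19}. Nardin and Shah \cite{NS22} built a second such theory, modelled on \cite{HA}.

It is natural to ask what becomes of (\ref{DUNN}) in this setting. Szczesny \cite{Sz24} proved that little $V$-disks operads are additive for the point-set tensor product. Stewart constructed the tensor product of $G$-$\infty$-operads and proved additivity for trivial representations \cite[Thm. D]{St25a}. She then computed the tensor products of $N_\infty$-operads \cite{St25b}, settling a conjecture of Blumberg and Hill. We understand that she has also announced the equivalence $\bE_V\otimes\bE_W\simeq\bE_{V\oplus W}$. We have not seen a proof of it, and we claim no priority for that case of our theorem.

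Binary additivity, however, does not remove the geometry as it does classically. It reduces the study of $\bE_V$ to that of irreducible $V$. Starting from the associative operad it reaches only the trivial representations, whose operads have no non-trivial norm maps.

The starting point of this paper is that direct sums can be indexed by $G$-sets, the sum indexed by $G/H$ being the induced representation. Likewise, the Hill--Hopkins--Ravenel norm \cite{HHR16} is a smash product indexed by $G/H$. We define Boardman--Vogt tensor products indexed by $G$-sets in the same spirit, and we prove that $V\mapsto\bE_V$ takes indexed sums to indexed tensor products. Writing $\rho$ for the real regular representation, one consequence is that
\[
\bE_{n\rho}\simeq N_e^G\bE_n.
\]
Thus all the norm maps of an $\bE_{n\rho}$-algebra, and all coherences between them, are generated by a non-equivariant operad through a universal property.

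The proof depends on units throughout. The results on dendroidal tensor products in \cite[Thm. 7.1]{Pe18} assume that the trees have no stumps or that one of them is linear, so we work with the operads of Nardin and Shah, in the form given to them in \cite{BHS22}. No comparison between the two theories is needed, and we do not assume (\ref{DUNN}).

Two ideas are borrowed. The first is to regard a configuration in a product as a subset of the grid spanned by its projections, as Boavida de Brito and Weiss do for configuration categories in \cite{BW18}. The second is Lurie's method of approximating an operad by a category and checking the approximation on posets of disks \cite[\S\S 2.3.3, 5.1.2, 5.4.5]{HA} (see also \cite{Har}). Our main step is to show that every multilinear map extends canonically from grids to subsets of grids, and that the little disks operad of the sum is a localization of the category of such subsets. This treats all tensor factors at once, as is necessary when $G$ permutes them.

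\section{Main results}

Throughout, $G$ is a finite group and $T$ is a nonempty finite $G$-set. A \textit{$T$-family of representations} $V=(V_t)_{t\in T}$ is a finite-dimensional real $G$-vector bundle over $T$ with an invariant inner product. The sum $\bigoplus_tV_t$ is then a representation of $G$. Indexed tensor products and $T$-linear maps are introduced in Definition \ref{TENSOR DEF}.

\begin{theorem}\label{MAIN THM}
For every $T$-family of representations $V$, taking products of little disks induces an equivalence of $G$-$\infty$-operads
\[
\bigotimes_{t\in T}\bE_{V_t}\simeq\bE_{\bigoplus_{t\in T}V_t}.
\]
More precisely, for every $G$-$\infty$-operad $\cC$, the $\infty$-category of $\bE_{\bigoplus_t V_t}$-algebras in $\cC$ is equivalent to the $\infty$-category of $T$-linear maps from $(\bE_{V_t})_{t\in T}$ to $\cC$.
\end{theorem}

Theorem \ref{MAIN THM} follows from Theorem \ref{CRITERION THM} and Proposition \ref{EXHAUST PROP}. Its two basic cases are as follows.

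\begin{corollary}\label{CASES COR}
\begin{itemize}
\item[(i)] For $H\leq G$ and a representation $V$ of $H$ one has $N_H^G\bE_V\simeq\bE_{\Ind_H^GV}$.
\item[(ii)] For representations $V_1,V_2$ of $G$ one has $\bE_{V_1}\otimes\bE_{V_2}\simeq\bE_{V_1\oplus V_2}$, where $\otimes$ is the tensor product of \cite{St25a}. Hence
\[
\Alg_{\bE_{V_1\oplus V_2}}(\cC)\simeq\Alg_{\bE_{V_1}}\big(\underline{\Alg}^{\otimes}_{\bE_{V_2}}(\cC)\big).
\]
\end{itemize}
\end{corollary}

For the permutation representation $\bR^T$ the geometry can be removed entirely. Definition \ref{DELTA DEF} introduces an ordinary category $\Delta_T^{op}$, the $T$-indexed power of $\Delta^{op}$. Each of its objects $a$ has an associated finite $G$-set $K(a)$, together with projections $a\to 1_U$ for the orbits $U\subset K(a)$.

\begin{theorem}\label{SEGAL THM}
For every $G$-$\infty$-operad $\cC$ there is a natural equivalence $\Alg_{\bE_{\bR^T}}(\cC)\simeq\Alg_{\Delta_T^{op}}(\cC)$. Further, the $\infty$-category of $\bE_{\bR^T}$-algebras in $G$-spaces is equivalent to that of the functors $F$ from $\Delta_T^{op}$ to spaces such that
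\begin{equation}\label{SEGAL EQ}
F(a)\longrightarrow\prod_{U\in K(a)/G}F(1_U)
\end{equation}
is an equivalence for all $a$.
\end{theorem}

The same method applies to the terminal $G$-$\infty$-operad $\Com_G$, whose algebras are commutative and have all norm maps.

\begin{theorem}\label{COM THM}
For every $H\leq G$ one has $N_H^G\Com_H\simeq\Com_G$.
\end{theorem}

Lastly, norms are functorial for all maps of operads, whether or not these come from geometry. This yields the following.

\begin{corollary}\label{RETRACT COR}
The functor $N_e^G$ exhibits the space of maps of $\infty$-operads $\bE_m\to\bE_n$ as a retract of the space of maps of $G$-$\infty$-operads $\bE_{m\rho}\to\bE_{n\rho}$. Likewise, $\Aut(\bE_n)$ is a retract of $\Aut(\bE_{n\rho})$.
\end{corollary}

\section{Outline}

\S\ref{EXAMPLE SEC} is informal, and shows in the smallest example how norm maps arise from an associative multiplication.

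\S\ref{SETUP SEC} recalls $G$-$\infty$-operads, defines their indexed tensor products, and fixes models for the little disks operads.

\S\ref{CRITERION SEC} contains the categorical part of the proof, a criterion for recognizing an indexed tensor product. \S\ref{SUBSETS SEC} builds the category of subsets of grids, \S\ref{UNITS SEC} extends multilinear maps to it, and \S\ref{LOCAL SEC} identifies its localization.

\S\ref{GEOM SEC} contains the geometric part. It verifies the criterion for little disks, proving Theorem \ref{MAIN THM}.

\S\ref{VARIANTS SEC} proves the remaining results.

\section{An introduction to norms of operads}\label{EXAMPLE SEC}

A bilinear map from operads $\cO_1,\cO_2$ to an operad $\cC$ takes an $S_1$-ary operation and an $S_2$-ary operation to an operation whose inputs form the \textit{grid} $S_1\times S_2$. Suppose that $\cO_1=\cO_2$ and that $G=\mathbb{Z}/2$ swaps the two factors. A fixed pair of operations is then a single $S$-ary operation, and it should be sent to a $G$-fixed operation whose arity is the $G$-set $S\times S$. The points of this grid away from the diagonal form free orbits, and they are the source of norm maps.

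\begin{example}
Let $G=\mathbb{Z}/2$ and $T=G$, so that $\bR^T=\rho$. Theorem \ref{SEGAL THM} says that an $\bE_\rho$-algebra in $G$-spaces consists of a bisimplicial space $F^e$ with a $G$-action swapping the two directions, a simplicial space $F^G$, and a simplicial map $F^G_k\to(F^e_{k,k})^{hG}$, such that
\[
F^e_{k,l}\simeq(F^e_{1,1})^{kl},\qquad F^G_k\simeq(F^G_1)^k\times(F^e_{1,1})^{k(k-1)/2}.
\]
One can picture a point of $F^G_3$ as a hermitian matrix
\[
\begin{pmatrix}a_1&x_{12}&x_{13}\\ \bar x_{12}&a_2&x_{23}\\ \bar x_{13}&\bar x_{23}&a_3\end{pmatrix},
\qquad a_i\in F^G_1,\quad x_{ij}\in F^e_{1,1}.
\]
An inner face map merges two adjacent rows and the corresponding columns.

Suppose that all spaces are discrete. Then $F^e_{1,1}$ is a commutative monoid, and the inner face $F^G_2\to F^G_1$ is a unital operation $m(a,b;x)$ satisfying
\[
m\big(m(a_1,a_2;x_{12}),a_3;x_{13}x_{23}\big)=m\big(a_1,m(a_2,a_3;x_{23});x_{12}x_{13}\big).
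\]
Put $ab=m(a,b;1)$ and $n(x)=m(1,1;x)$. Substituting units shows that $m(a,b;x)=a\,n(x)\,b$ and that $n$ is a homomorphism from $F^e_{1,1}$ to the center of the monoid $F^G_1$. This is the structure one expects from reflection invariant configurations in the plane, which form a Swiss cheese operad \cite{Vo99}.
\end{example}

Note that the arity of the norm map $n$ is not a grid. It is a subset of the $2\times2$ grid, and $n$ was obtained by inserting units at the remaining places. \S\ref{CRITERION SEC} carries out this procedure coherently.

\section{Categories of operads and grids}\label{SETUP SEC}

We regard ordinary and topological categories as $\infty$-categories, and fibers and pullbacks are meant in the homotopical sense. We write $\cS$ for the $\infty$-category of spaces, and $\Map^\omega$ for the fiber of a mapping space over a morphism $\omega$ of a base category. A functor is \textit{initial} if restriction along it preserves limits. For instance, the inclusion of a coreflective subcategory is initial.

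\subsection{Equivariant operads}

Let $\Fin^G$ be the category of finite $G$-sets and let $\Span_G=\Span(\Fin^G)$ be its $(2,1)$-category of spans. A morphism $X\leftarrow M\to Y$ from $X$ to $Y$ is \textit{inert} if $M\to Y$ is bijective and \textit{active} if $M\to X$ is bijective. These classes form a factorization system, and the inert morphisms form the subcategory $(\Fin^G)^{op}$.

The following agrees with the definition of \cite{NS22} by \cite[\S5.2]{BHS22}.

\begin{definition}\label{OPERAD DEF}
A \textit{$G$-$\infty$-operad} is a functor $\cC\to\Span_G$ with the following properties.
\begin{itemize}
\item[(i)] Inert spans have cocartesian lifts with any given source. These lifts are also called \textit{inert}. For $c\in\cC_K$ and a $G$-subset $R\subset K$, we write $\pr_R\colon c\to c_R$ for the lift of $K\leftarrow R=R$.
\item[(ii)] For each finite decomposition $K=\coprod_iK_i$, the functor $\cC_K\to\prod_i\cC_{K_i}$ is an equivalence.
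\item[(iii)] For each such decomposition, $c\in\cC_K$, $d\in\cC_X$ and span $\omega$ from $X$ to $K$ with components $\omega_i$, the map $\Map^\omega(d,c)\to\prod_i\Map^{\omega_i}(d,c_{K_i})$ is an equivalence.
\end{itemize}
In particular, the object $0\in\cC_\emptyset$ is terminal. We call $\cC$ \textit{unital} if $0$ is also initial, and \textit{reduced} if in addition all fibers $\cC_K$ are contractible $\infty$-groupoids.
\end{definition}

The inert morphisms of $\cC$ and the morphisms over active spans form a factorization system \cite[Prop. 2.1.2.5]{HA}. If $\cC$ is reduced, then every morphism over an inert span is inert, and these morphisms form a copy of $(\Fin^G)^{op}$.

\begin{notation}
Let $\cA$ be an $\infty$-category over $\Span_G$ in which some morphisms are designated as inert. We write $\Alg_\cA(\cC)$ for the $\infty$-category of functors $\cA\to\cC$ over $\Span_G$ that preserve inert morphisms.
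\end{notation}

\subsection{Indexed tensor products}

\begin{definition}
The category $\sF_T$ has as objects the pairs $(Z,S)$, where $S\to T\times Z$ is a map of finite $G$-sets. A morphism $(Z,S)\to(Z',S')$ is a pair $(\varphi,\alpha)$, where $\varphi\colon Z'\to Z$ is a $G$-map and $\alpha$ is a partial $G$-map from $\varphi^*S$ to $S'$ over $T\times Z'$, defined on a $G$-subset $\dom\alpha$. It is \textit{inert} if $\dom\alpha\to S'$ is bijective, and \textit{active} if $\varphi$ is bijective and $\alpha$ is total.

When $T$ is a point we denote this category by $\sF$ and its objects by $K\to Z$.
\end{definition}

Inert and active morphisms again form a factorization system. The spans $S\leftarrow\dom\alpha\to S'$ define a functor $\sF_T\to\Span(\Fin^G_{/T})$, and in particular a functor $\sF\to\Span_G$. We use the latter to regard categories over $\sF$ as categories over $\Span_G$.

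The \textit{grid functor} $\sF_T\to\sF$ sends $(Z,S)$ to the $G$-set $K(Z,S)\to Z$ with fibers
\begin{equation}\label{GRID EQ}
K(Z,S)_z=\prod_{t\in T}S_{t,z},
\end{equation}
on which $\gamma\in G$ acts by $(\gamma s)_{\gamma t}=\gamma(s_t)$. On morphisms it applies $\alpha$ to each coordinate, and the result is defined when all of its coordinates are.

If $T\simeq\coprod_iG/H_i$, then $\Span(\Fin^G_{/T})\simeq\prod_i\Span_{H_i}$. By a \textit{$T$-family of operads} $\cO\to\Span(\Fin^G_{/T})$ we mean a product of $H_i$-$\infty$-operads.

\begin{definition}\label{TENSOR DEF}
For a $T$-family of operads $\cO$, let
\[
\cA(\cO)=\sF_T\times_{\Span(\Fin^G_{/T})}\cO.
\]
We regard $\cA(\cO)$ as a category over $\sF$ via the grid functor, and call a morphism inert if its image in $\cO$ is. A \textit{$T$-linear map} from $\cO$ to a $G$-$\infty$-operad $\cC$ is an object of $\Alg_{\cA(\cO)}(\cC)$.

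The \textit{indexed tensor product} $\bigotimes_{t\in T}\cO_t$ is the $G$-$\infty$-operad corepresenting the space of $T$-linear maps out of $\cO$. When $T=G/H$, so that $\cO$ is an $H$-$\infty$-operad, we call it the \textit{norm} $N_H^G\cO$.
\end{definition}

\begin{remark}
Restricted to orbits $Z$, the category $\cA(\cO)$ is the $T$-indexed product of the categories of operators of \cite{NS22}, and (\ref{GRID EQ}) is the indexed smash product of finite pointed sets. Definition \ref{TENSOR DEF} is thus the indexed form of Lurie's notion of bifunctor \cite[Def. 2.2.5.3]{HA}. Allowing all finite $Z$ adds no data, since Definition \ref{OPERAD DEF} forces the value of a $T$-linear map on an object over $Z$ to be the product of its values over the orbits of $Z$.

Indexed tensor products always exist, since $G$-$\infty$-operads form a presentable $\infty$-category \cite{BHS22} on which the space of $T$-linear maps is an accessible limit preserving functor. We will verify the universal property directly in each case, and we neither use nor prove any general associativity property of these products.
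\end{remark}

\subsection{Little disks and little boxes}\label{DISKS SEC}

A \textit{little disk} in an inner product space is a map $v\mapsto rv+c$, with $r>0$, taking the open unit ball into itself. By its image we mean the image of that ball, and $c$ is its \textit{center}.

Let $V$ be a $T$-family of representations and $g\colon M\to Y$ a map of finite $G$-sets over $T$. A \textit{label} of $g$ is an equivariant family $(h_m)_{m\in M}$ of little disks, with $h_m$ in $V_t$ when $m$ lies over $t$, such that the disks in each fiber of $g$ have disjoint images. We write $\cD_V(g)$ for the space of labels.

Spans $X\leftarrow M\to Y$ over $T$ with a label of $M\to Y$ are composed by pulling back and composing little disks. They define the $T$-family of operads $(\bE_{V_t})_{t\in T}$, in which the fiber of a mapping space over a span is $\cD_V(M\to Y)$. Automorphisms of a span act freely on its labels, so that we may pass to isomorphism classes and work with a strict topological category. When $T$ is a point this is the usual $G$-$\infty$-operad $\bE_V$, that is, the genuine operadic nerve \cite{Bo19} of the little $V$-disks operad, written over $\Span_G$.

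We write $\cA(V)$ for the category of Definition \ref{TENSOR DEF} associated to $(\bE_{V_t})_{t \in T}$. It is the topological category with the objects of $\sF_T$, and with morphisms the pairs $(\varphi,\alpha)$ together with a label of $\dom\alpha\to S'$.

Now put $W=\bigoplus_tV_t$. A \textit{little box} is a map $\prod_th_t\colon W\to W$ with each $h_t$ a little disk in $V_t$, and its image is the product of the images of the $h_t$. For a map $g$ of finite $G$-sets, let $\cD^\square(g)$ be the space of labels of $g$ by little boxes, defined as above. These spaces define a $G$-$\infty$-operad $\bE^\square_W$. Let $\Conf_V(g)$ (resp. $\Conf^\square(g)$) be the space of equivariant families of points in the open unit balls of the $V_t$ (resp. in the product of these balls) which are distinct within each fiber of $g$.

\begin{lemma}\label{CENTER LEM}
Taking centers gives homotopy equivalences $\cD_V(g)\to\Conf_V(g)$ and $\cD^\square(g)\to\Conf^\square(g)$. Further, all the operads above are reduced, and $\bE^\square_W\simeq\bE_W$.
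\end{lemma}

\begin{proof}
Choose a continuous function $\epsilon>0$ on the configuration space, so small that giving every point of $c$ the radius $\epsilon(c)$ defines a label. This is a section of the center map. Decreasing radii takes labels to labels, so we can deform the identity onto this section by moving each radius $r$ first to $\min(r,\epsilon)$ and then to $\epsilon$. If $g$ is injective, the configuration space is convex and nonempty, so the operads are reduced.

The families of maps $W\to W$ which are labels for both $\bE_W$ and $\bE_W^\square$ form a suboperad of each. By the same argument, its spaces of labels are equivalent to the configuration spaces of the unit ball of $W$. Rescaling shows that these include into the spaces $\Conf^\square(g)$ by homotopy equivalences. Hence both inclusions of operads are equivalences.
\end{proof}

\begin{definition}\label{MU DEF}
The $T$-linear map $\mu\colon\cA(V)\to\bE^\square_W$ sends $(Z,S)$ to $K(Z,S)$. It sends a morphism with label $(h_s)$ to the induced span of grids, with the tuple $(s_t)_{t\in T}$ labeled by the box $\prod_th_{s_t}$.
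\end{definition}

This is a label, since two distinct tuples with the same image differ in some coordinate, where their disks are disjoint. Theorem \ref{MAIN THM} asserts that $\mu^*\colon\Alg_{\bE^\square_W}(\cC)\to\Alg_{\cA(V)}(\cC)$ is an equivalence for all $\cC$.

\section{A criterion for tensor products}\label{CRITERION SEC}

In order to treat $\cA(\cO)$ and $\Delta_T^{op}$ together, we isolate the properties that are used in the proof.

\begin{definition}\label{GRIDCAT DEF}
A \textit{grid category} is an $\infty$-category $\cA$ with a functor $\cA\to\sF$, written $a\mapsto(K(a)\to Z(a))$, and a class of \textit{inert} morphisms lying over inert morphisms of $\sF$, such that the following hold.
\begin{itemize}
\item[(G1)] The functor $Z\colon\cA\to(\Fin^G)^{op}$ is a cocartesian fibration. Its cocartesian edges $a\to\varphi^*a$ are inert and lie over the base change morphisms $K(a)\to\varphi^*K(a)$ of $\sF$.
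\item[(G2)] Each fiber $\cA_Z$ has an initial object $\emptyset_Z$. These are preserved by base change, and $K(\emptyset_Z)=\emptyset$.
\item[(G3)] There is an object $1\in\cA_{G/G}$ with $K(1)=G/G$, whose base changes $1_Z$ have the following property. For each $a\in\cA_Z$ and equivariant section $s\colon Z\to K(a)$, the space of morphisms $1_Z\to a$ in $\cA_Z$ over $s$ is contractible, and there is an inert morphism $a\to1_Z$ in $\cA_Z$ over the partial map with domain $s(Z)$.
\end{itemize}
\end{definition}

\begin{example}\label{GRID EX}
If $\cO$ is a $T$-family of reduced operads, then $\cA(\cO)$ is a grid category. Indeed, the base change morphisms of $\sF_T$ are inert, so they have cocartesian lifts, which gives (G1). Take $\emptyset_Z=(Z,\emptyset)$, whose grid is empty because $T$ is not, and $1_Z=(Z,T\times Z)$. The space of morphisms over a pair $(\varphi,\alpha)$ with $\alpha$ injective is a product of spaces of nullary and unary operations, and so is contractible. This gives (G2). It also gives (G3), since sections of $K(Z,S)\to Z$ correspond to sections of $S\to T\times Z$.
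\end{example}

This section is devoted to the following result. Its hypothesis, made precise in Definition \ref{EXHAUST DEF}, says that each operation of $\cQ$ can be obtained by restricting an operation of grids, in a contractible space of ways.

\begin{theorem}\label{CRITERION THM}
Let $\cA$ be a grid category, $\cQ$ a reduced $G$-$\infty$-operad and $\mu\in\Alg_\cA(\cQ)$. If $\mu$ is exhaustive, then $\mu^*\colon\Alg_\cQ(\cC)\to\Alg_\cA(\cC)$ is an equivalence for every $G$-$\infty$-operad $\cC$.
\end{theorem}

The proof is given at the end of \S\ref{LOCAL SEC}. Until then we fix a grid category $\cA$.

\subsection{Subsets of grids}\label{SUBSETS SEC}

\begin{definition}\label{B DEF}
Let $\sF^{\subset}$ be the category whose objects are objects $K\to Z$ of $\sF$ together with $G$-subsets $X\subset R\subset K$. Its morphisms are the morphisms $(\varphi,\alpha)$ of $\sF$ such that, for all $r\in\varphi^*R\cap\dom\alpha$,
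\begin{itemize}
\item[(i)] $\alpha(r)\in R'$;
\item[(ii)] if $\alpha(r)\in X'$, then $r\in\varphi^*X$.
\end{itemize}
Set $\cB=\cA\times_\sF\sF^{\subset}$. We write its objects as $b=(a,R,X)$.
\end{definition}

One should think that units have been inserted at the points of $K-R$, and that the inputs at the points of $R-X$ are to be discarded. Conditions (i) and (ii) together are closed under composition, and the mapping spaces of $\cB$ are unions of components of those of $\cA$.

Restricting $\alpha$ to $\varphi^*R$ makes $b\mapsto(R\to Z)$ a functor $\cB\to\sF$. Restricting it further to
\begin{equation}\label{M EQ}
M=\{r\in\varphi^*R\cap\dom\alpha\mid\alpha(r)\in X'\}\subset\varphi^*X
\end{equation}
makes $b\mapsto(X\to Z)$ a functor, which we denote by $p\colon\cB\to\sF$. Conditions (i) and (ii) say precisely that the inclusions of $R$ into $K$ and the inert projections of $R$ onto $X$ form natural transformations
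\begin{equation}\label{ZIGZAG EQ}
K\longleftarrow R\longrightarrow X
\end{equation}
of functors $\cB\to\sF$. We regard $\cB$ as a category over $\sF$ via $p$, and call a morphism \textit{inert} (resp. \textit{active}) if its image under $p$ is. The functor
\[
j\colon\cA\to\cB,\qquad j(a)=(a,K(a),K(a))
\]
lies over $\sF$ and preserves inert morphisms. We put $e_Y=j(1_Y)$.

\begin{lemma}\label{LIFT LEM}
Inert morphisms of $\sF$ have $p$-cocartesian lifts with any given source.
\end{lemma}

\begin{proof}
An inert morphism out of $p(a,R,X)$ is given by $\varphi\colon Z_1\to Z$ and a $G$-subset $X_1\subset\varphi^*X$. We claim that $(a,R,X)\to(\varphi^*a,\varphi^*R,X_1)$ is a cocartesian lift. Fix $b'=(a',R',X')$ and a morphism $(\psi,\beta)$ from $X_1\to Z_1$ to $p(b')$. By (G1), morphisms $\varphi^*a\to a'$ over $\psi$ correspond to morphisms $a\to a'$ over $\varphi\psi$, and corresponding morphisms have the same partial map $\alpha$. On either side, the condition for defining a morphism of $\cB$ with the prescribed image under $p$ is that (i) holds and that the restriction of $\alpha$ to the set $M$ of (\ref{M EQ}) equals $\beta$.
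\end{proof}

Write $\cB^{in}\subset\cB$ for the subcategory of inert morphisms, and $\cW$ for the class of morphisms of $\cB$ whose image in $\Span_G$ is invertible. Let $\cB_0\subset\cB_1\subset\cB^{in}$ be the full subcategories spanned, respectively, by the objects $e_Y$ and by the objects for which $X\to Z$ is bijective.

\begin{lemma}\label{REFLECT LEM}
The subcategory $\cB_1$ is reflective in $\cB^{in}$, and $\cB_0$ is coreflective in $\cB_1$. The units and counits belong to $\cW$, and $X\colon\cB_0\to(\Fin^G)^{op}$ is an equivalence.
\end{lemma}

\begin{proof}
An inert morphism of $\sF$ from $X\to Z$ to $Y=Y$ is the same as a $G$-map $Y\to X$. The objects $Y=Y$ therefore form a reflective subcategory of the inert subcategory of $\sF$. The unit goes from $X\to Z$ to $X=X$, and its span is the identity. By Lemma \ref{LIFT LEM} these units have cocartesian lifts, which exhibit $\cB_1$ as reflective.

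If $b=(a,R,X)\in\cB_1$, then $X$ is the image of a section $s\colon Z\to K(a)$. An inert morphism $e_Y\to b$ consists of a $G$-map $Z\to Y$ and a morphism $1_Z\to a$ in $\cA_Z$ over $s$. By (G3), the map $\Map_{\cB^{in}}(e_Y,b)\to\Hom_G(Z,Y)$ is thus an equivalence. This proves the remaining claims, the counit being the morphism $e_Z\to b$ over the identity of $Z$.
\end{proof}

\subsection{Inserting units}\label{UNITS SEC}

We first reduce to unital targets, as in \cite[\S2.3.1]{HA}.

\begin{lemma}\label{POINTED LEM}
For a $G$-$\infty$-operad $\cC$, the undercategory $\cC_*=\cC_{0/}$ is a unital $G$-$\infty$-operad. The functor $\Alg_\cA(\cC_*)\to\Alg_\cA(\cC)$ is an equivalence, and so is $\Alg_\cQ(\cC_*)\to\Alg_\cQ(\cC)$ for any unital $G$-$\infty$-operad $\cQ$.
\end{lemma}

\begin{proof}
The functor $\cC_*\to\cC$ is a left fibration, so inert spans have cocartesian lifts, and a morphism of $\cC_*$ is inert exactly when its image is. The fiber over $c\in\cC_K$ is $\Map(0,c)$, which splits as $\prod_i\Map(0,c_{K_i})$ for any decomposition of $K$. Conditions (ii) and (iii) of Definition \ref{OPERAD DEF} follow. The terminal object $\mathrm{id}_0$ is initial, so $\cC_*$ is unital.

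The functor $\Alg_\cA(\cC_*)\to\Alg_\cA(\cC)$ is a left fibration whose fiber over $F$ is $\lim_{a\in\cA}\Map(0,F(a))$. By (G1) and (G2) the objects $\emptyset_Z$ span a coreflective subcategory, over which the limit may be computed. Since $F(\emptyset_Z)\simeq0$, the limit is contractible. For $\cQ$ one uses its initial object in the same way.
\end{proof}

\begin{lemma}\label{CARTESIAN LEM}
Let $\cC$ be unital, $c\in\cC_K$, and let $i\colon R\to K$ be the active span given by the inclusion of a $G$-subset. Then $i$ has a cartesian lift $\inc_R\colon c_R\to c$, and $\pr_R\circ\inc_R\simeq\mathrm{id}$. Maps between unital $G$-$\infty$-operads preserve these cartesian lifts.
\end{lemma}

\begin{proof}
Let $d\in\cC_X$ and let $\omega$ be a span from $X$ to $R$. The component of $i\omega$ at $K-R$ is the empty span, which factors through the inert span from $X$ to $\emptyset$. Definition \ref{OPERAD DEF}(iii) and unitality therefore show that $\pr_R$ induces an equivalence
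\[
\Map^{i\omega}(d,c)\simeq\Map^\omega(d,c_R)\times\Map(0,c_{K-R})\simeq\Map^\omega(d,c_R).
\]
Hence a morphism $c'\to c$ over $i$ is cartesian exactly when its composite with $\pr_R$ is an equivalence, a condition that is preserved by maps of operads. Taking $d=c_R$ and $\omega=\mathrm{id}$ provides $\inc_R$.
\end{proof}

Let $\cC$ be unital and $F\in\Alg_\cA(\cC)$. The functor $(a,R,X)\mapsto F(a)$ on $\cB$ lies over the functor $K$. We lift (\ref{ZIGZAG EQ}) to natural transformations
\begin{equation}\label{SHARP EQ}
F(a)\xleftarrow{\ \inc_R\ }F(a)_R\xrightarrow{\ \pr_X\ }F(a)_X=:F^\sharp(a,R,X),
\end{equation}
the first pointwise cartesian and the second pointwise cocartesian. Such lifts are relative Kan extensions from one end of $\cB\times[1]$. By \cite[Prop. 4.3.2.15]{HTT} they exist, are unique up to a contractible choice, and depend functorially on $F$. We obtain a functor $F^\sharp\colon\cB\to\cC$ over $\Span_G$, and uniqueness gives natural equivalences
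\begin{equation}\label{NATURAL EQ}
F^\sharp\circ j\simeq F,\qquad(\Phi\circ F)^\sharp\simeq\Phi\circ F^\sharp,
\end{equation}
where $\Phi$ is any map of unital $G$-$\infty$-operads out of $\cC$.

\begin{proposition}\label{SHARP PROP}
The functor $F^\sharp$ preserves inert morphisms. We thus have a functor $(-)^\sharp\colon\Alg_\cA(\cC)\to\Alg_\cB(\cC)$.
\end{proposition}

\begin{proof}
By Lemma \ref{REFLECT LEM}, it suffices to show that $F^\sharp$ inverts the units and counits of that lemma, and that it takes the morphisms of $\cB_0$ to inert morphisms. The morphisms of $\cB_0$ are the images under $j$ of the base change morphisms $1_Y\to1_{Y'}$, so the latter claim follows from (G1) and (\ref{NATURAL EQ}).

For any $u\colon(a,R,X)\to(a',R',X')$, the naturality of (\ref{SHARP EQ}) and the relation $\pr_{R'}\circ\inc_{R'}\simeq\mathrm{id}$ give
\begin{equation}\label{FORMULA EQ}
F^\sharp(u)\circ\pr_X\simeq\pr_{X'}\circ F(u)\circ\inc_R\colon F(a)_R\to F(a')_{X'}.
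\end{equation}
If $u$ is a unit, then $a\to a'$ is a base change. Hence $\pr_{X'}\circ F(u)$ is inert, and it lies over the span $K(a)\leftarrow X=X$. It therefore factors as $\pr_R$ followed by an inert morphism, so that (\ref{FORMULA EQ}) is inert. By cancellation $F^\sharp(u)$ is inert, and since it lies over an invertible span it is an equivalence.

If $u$ is a counit, it is given by a morphism $1_Z\to a'$ over a section $s$, and (\ref{FORMULA EQ}) reads $F^\sharp(u)\simeq\pr_{s(Z)}\circ F(u)$. Let $v\colon a'\to1_Z$ be the inert morphism provided by (G3). Then $F(v)$ is a choice of $\pr_{s(Z)}$, and $vu\simeq\mathrm{id}$ by the contractibility in (G3). So $F^\sharp(u)$ is an equivalence.
\end{proof}

\subsection{Localization}\label{LOCAL SEC}

Let $\cQ$ be reduced, let $\mu\in\Alg_\cA(\cQ)$, and write $f=\mu^\sharp\colon\cB\to\cQ$. For $b'=(a',R',X')$, let $\cB^{act}_{/b'}\subset\cB_{/b'}$ and $\cQ^{act}_{/f(b')}\subset\cQ_{/f(b')}$ be spanned by the active morphisms. Both lie over $\Fin^G_{/X'}$. For a $G$-map $g\colon X\to X'$, we denote the functor that $f$ induces on the fibers over $g$ by
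\begin{equation}\label{EXHAUST EQ}
\cL(b',g)\longrightarrow\cQ(b',g).
\end{equation}
The source is the right fibration over the fiber $\cB_X=p^{-1}(X\to Z(a'))$ classified by $\Map^g_\cB(-,b')$. The target is the analogous right fibration over the contractible $\infty$-groupoid $\cQ_X$. It is thus an $\infty$-groupoid, the space of operations of $\cQ$ of arity $g$.

\begin{definition}\label{EXHAUST DEF}
We call $\mu$ \textit{exhaustive} if (\ref{EXHAUST EQ}) is a weak homotopy equivalence for all $b'$ and $g$.
\end{definition}

\begin{proposition}\label{LOCAL PROP}
If $\mu$ is exhaustive, then $f$ induces an equivalence $\cB[\cW^{-1}]\simeq\cQ$.
\end{proposition}

\begin{proof}
Since $\cQ$ is reduced, $f$ inverts $\cW$, preserves inert morphisms, and is essentially surjective. Let $F\colon\cB\to\cS$ invert $\cW$. We compute the right Kan extension $f_*F$ at $q=f(e_Y)$, which is the limit of $F$ over $\cB_{q/}=\cB\times_\cQ\cQ_{q/}$.

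Let $\cI\subset\cB_{q/}$ be spanned by the pairs $(b,q\to f(b))$ with $q\to f(b)$ inert. We claim that this inclusion is initial. By Quillen's Theorem A \cite[Thm. 4.1.3.1]{HTT} we must show that $\cI_{/(b',\gamma)}$ is weakly contractible for each $(b',\gamma)\in\cB_{q/}$. An object of this category is a morphism $u\colon b\to b'$ together with a factorization of $\gamma$ as an inert morphism followed by $f(u)$. Let $\mathcal{J}$ be the full subcategory where $u$ is active.

By Lemma \ref{LIFT LEM} and \cite[Prop. 2.1.2.5]{HA}, the $p$-cocartesian inert morphisms and the active morphisms form a factorization system on $\cB$. Hence $\cB^{act}_{/b'}$ is reflective in $\cB_{/b'}$. The units are taken by $f$ to inert morphisms, so $\mathcal{J}$ is reflective in $\cI_{/(b',\gamma)}$. By the uniqueness of factorizations in $\cQ$, the category $\mathcal{J}$ is the fiber of $\cB^{act}_{/b'}\to\cQ^{act}_{/f(b')}$ over the active part of $\gamma$. It is therefore a fiber of one of the functors (\ref{EXHAUST EQ}). A weak homotopy equivalence whose target is an $\infty$-groupoid has weakly contractible fibers, which proves the claim.

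By cancellation, all morphisms of $\cI$ lie over inert morphisms of $\cQ$. Thus $\cI$ is the left fibration over $\cB^{in}$ classified by $(a,R,X)\mapsto\Hom_G(X,Y)$. This functor inverts $\cW$, so the adjunctions of Lemma \ref{REFLECT LEM} lift to the preimages $\cI_0\subset\cI_1\subset\cI$ of $\cB_0\subset\cB_1\subset\cB^{in}$. Restriction now gives equivalences
\[
(f_*F)(q)\simeq\lim_{\cI}F\simeq\lim_{\cI_1}F\simeq\lim_{\cI_0}F\simeq F(e_Y).
\]
The second holds because $F$ inverts the units, and so is right Kan extended from $\cI_1$. The third holds because $\cI_0$ is coreflective in $\cI_1$. The last holds because $\cI_0\simeq(\Fin^G_{/Y})^{op}$ has the initial object $(e_Y,\mathrm{id})$.

We have shown that the counit $f^*f_*F\to F$ is an equivalence at each $e_Y$. Both sides invert $\cW$, so by Lemma \ref{REFLECT LEM} it is an equivalence everywhere. As $f^*$ is conservative, it follows that $f^*\colon\Fun(\cQ,\cS)\to\Fun(\cB[\cW^{-1}],\cS)$ is an equivalence. Its left adjoint is then an equivalence too, and so $\cB[\cW^{-1}]\to\cQ$ is fully faithful by the Yoneda lemma.
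\end{proof}

\begin{proof}[Proof of Theorem \ref{CRITERION THM}]
By Lemma \ref{POINTED LEM} we may assume that $\cC$ is unital. An object of $\Alg_\cB(\cC)$ inverts $\cW$, so by Proposition \ref{LOCAL PROP} it descends uniquely to a functor $\cQ\to\cC$ over $\Span_G$. This functor preserves inert morphisms, since up to equivalence all of those come from $\cB_0$. Hence $f^*\colon\Alg_\cQ(\cC)\to\Alg_\cB(\cC)$ is an equivalence.

By Proposition \ref{SHARP PROP} and (\ref{NATURAL EQ}) we have
\[
j^*\circ(-)^\sharp\simeq\mathrm{id},\qquad(-)^\sharp\circ\mu^*\simeq f^*.
\]
The functor $(-)^\sharp$ thus has both a left and a right inverse. It is therefore an equivalence, and so is $\mu^*$.
\end{proof}

\section{Additivity for little disks}\label{GEOM SEC}

By Lemma \ref{CENTER LEM}, Example \ref{GRID EX} and Theorem \ref{CRITERION THM}, the following result completes the proof of Theorem \ref{MAIN THM}.

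\begin{proposition}\label{EXHAUST PROP}
The $T$-linear map $\mu\colon\cA(V)\to\bE^\square_W$ is exhaustive.
\end{proposition}

In this section $\cA=\cA(V)$ and $\cQ=\bE^\square_W$. The category $\cB$ is then a topological category, and $f$ is the strict functor which retains the boxes indexed by the set $M$ of (\ref{M EQ}). Indeed, retaining the boxes indexed by $\varphi^*R\cap\dom\alpha$ also defines a functor, and labeling the morphisms (\ref{ZIGZAG EQ}) by identity boxes gives strict natural transformations of the kind required in (\ref{SHARP EQ}).

Fix $b'=((Z,S'),R',X')$ and $g\colon X\to X'$.

\subsection{Minimal grids}

Since $X'\subset K(Z,S')$, we have a $G$-map
\[
T\times X\to S',\qquad(t,x)\mapsto g(x)_t.
\]
Consider the quotient $G$-sets $T\times X\twoheadrightarrow S$ through which this map factors, and write $[t,x]\in S$ for the class of $(t,x)$. Let $P$ be the set of such quotients for which
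\[
X\to K(Z,S),\qquad x\mapsto([t,x])_{t\in T}
\]
is injective. We write $S_1\leq S_2$ if $S_2$ is a quotient of $S_1$.

Each $S\in P$ defines an object $b_S=((Z,S),X,X)$ of $\cB_X$. Let $\cP\subset\cB_X$ be the full subcategory on these objects, and let $\cL_0\subset\cL(b',g)$ be its preimage. For a morphism out of $b_S$ that lies over a total map on $X$, the partial map $\alpha$ must be defined on each $[t,x]$, and its value there is prescribed. Therefore
\begin{equation}\label{MAPS EQ}
\Map_\cB^g(b_S,b')=\cD_V(S\to S'),\qquad
\Map_\cP(b_{S_1},b_{S_2})=
\begin{cases}\cD_V(S_1\to S_2)&S_1\leq S_2,\\ \emptyset&\text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}\label{MINIMAL LEM}
The subcategory $\cL_0$ is coreflective in $\cL(b',g)$.
\end{lemma}

\begin{proof}
Let $b=((Z,\bar S),R,X)\in\cB_X$ admit a morphism to $b'$ over $g$. The inclusion $X\subset K(Z,\bar S)$ gives a map $T\times X\to\bar S$, whose image $S$ belongs to $P$. Labeling $S\subset\bar S$ by identity disks gives a morphism $b_S\to b$ in $\cB_X$. Any morphism $b_{S_1}\to b$ in $\cB_X$ has a total underlying map $S_1\to\bar S$ with image $S$, and its label is the same as a label of $S_1\to S$. Thus $\Map_{\cB_X}(b_{S_1},b_S)\to\Map_{\cB_X}(b_{S_1},b)$ is a homeomorphism.

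This shows that $\cP$ is coreflective in the full subcategory of such $b$. Since $\cL(b',g)$ is a right fibration over that subcategory, the coreflection lifts.
\end{proof}

\subsection{Covering the configuration spaces}

We will use Lurie's Seifert--van Kampen theorem \cite[Thm. A.3.1]{HA} in the following form. Let $u\mapsto O_u$ be a monotone map from a poset $\cU$ to the open subsets of a space $E$. If for each $c\in E$ the poset $\cU_c=\{u\mid c\in O_u\}$ is weakly contractible, then $\hocolim_{u}O_u\to E$ is a weak equivalence.

\begin{proof}[Proof of Proposition \ref{EXHAUST PROP}]
Let $\cU$ be the set of pairs $u=(S_u,d_u)$ with $S_u\in P$ and $d_u\in\cD_V(S_u\to S')$. Write $D_u(t,x)\subset V_t$ for the image of the little disk labeling $[t,x]$. We order $\cU$ by declaring $u\leq v$ if $S_u\leq S_v$ and $D_u(t,x)\subset D_v(t,x)$ for all $(t,x)$. In that case $d_u$ is the composite of $d_v$ with a unique label of $S_u\to S_v$. By (\ref{MAPS EQ}) we obtain functors
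\begin{equation}\label{TWOFUN EQ}
\cU\longrightarrow\cL_0\longrightarrow\cQ(b',g).
\end{equation}
By Lemma \ref{MINIMAL LEM}, it suffices to show that the first functor and the composite are weak homotopy equivalences.

A functor from $\cU$ to a right fibration is cofinal, and hence a weak homotopy equivalence, if it exhibits the corresponding presheaf as the colimit of the associated $\cU$-indexed diagram of representables. Now $\cL_0$ corresponds to the presheaf $b_S\mapsto\cD_V(S\to S')$ on $\cP$, while $\cQ(b',g)$ corresponds to the space $\cD^\square(g)$ with its right action of the monoid $\cD^\square(\mathrm{id}_X)$. So it is enough to show that the maps
\begin{align}
\hocolim_{u\in\cU}\Map_\cP(b_S,b_{S_u})&\longrightarrow\cD_V(S\to S'),\qquad S\in P,\label{FIRST EQ}\\
\hocolim_{u\in\cU}\cD^\square(\mathrm{id}_X)&\longrightarrow\cD^\square(g),\label{SECOND EQ}
\end{align}
given by composition with $d_u$ and with $f(d_u)$ respectively, are weak equivalences.

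For (\ref{FIRST EQ}), define open sets $O_u\subset\Conf_V(S\to S')$ by
\[
O_u=\{c\mid c_{[t,x]}\in D_u(t,x)\text{ for all }(t,x)\}
\]
if $S\leq S_u$, and $O_u=\emptyset$ otherwise. In the first case $d_u$ identifies $\Conf_V(S\to S_u)$ with $O_u$, since its disks over any one element of $S'$ are disjoint. By Lemma \ref{CENTER LEM}, taking centers thus identifies (\ref{FIRST EQ}), up to weak equivalence, with $\hocolim_uO_u\to\Conf_V(S\to S')$. Given $c$, let $u_\epsilon$ consist of $S$ and the disks of radius $\epsilon$ centered at the points of $c$. For all small $\epsilon$ this is an element of $\cU_c$, and it lies below any given element of $\cU_c$ once $\epsilon$ is small enough. Hence $\cU_c$ is cofiltered, and so weakly contractible.

For (\ref{SECOND EQ}), define open sets $O'_u\subset\Conf^\square(g)$ by
\[
O'_u=\{c\mid c(x)_t\in D_u(t,x)\text{ for all }(t,x)\}.
\]
The label $f(d_u)$ identifies $\Conf^\square(\mathrm{id}_X)$ with $O'_u$. Taking centers thus identifies (\ref{SECOND EQ}), up to weak equivalence, with $\hocolim_uO'_u\to\Conf^\square(g)$. Given $c\in\Conf^\square(g)$, let $S_c$ be the quotient of $T\times X$ by the relation
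\[
(t,x)\sim(t,y)\quad\Longleftrightarrow\quad g(x)_t=g(y)_t\ \text{ and }\ c(x)_t=c(y)_t.
\]
This relation is $G$-invariant because $g$ and $c$ are equivariant. If $(t,x)\sim(t,y)$ for all $t$, then $g(x)=g(y)$ and $c(x)=c(y)$, so that $x=y$. Hence $S_c\in P$.

Next, $c\in O'_u$ implies $S_c\leq S_u$. Indeed, if $(t,x)\sim(t,y)$, then the disks $D_u(t,x)$ and $D_u(t,y)$ meet and lie over the same element of $S'$, so they label the same element of $S_u$. Now let $u_\epsilon$ consist of $S_c$ and the disks of radius $\epsilon$ centered at the points $c(x)_t$. As before, for small $\epsilon$ this is an element of $\{u\mid c\in O'_u\}$ lying below any given one. This poset is therefore cofiltered, and the Seifert--van Kampen theorem applies.
\end{proof}

\section{Consequences and analogue results}\label{VARIANTS SEC}

\subsection{Norms and binary tensor products}

Corollary \ref{CASES COR}(i) is Theorem \ref{MAIN THM} for the bundle $G\times_HV\to G/H$. Part (ii) requires a comparison of definitions. The tensor product $\cO_1\otimes\cO_2$ of \cite{St25a} corepresents \textit{bifunctors}. These are the objects of $\Alg_{\cO_1\times\cO_2}(\cC)$, where $\cO_1\times\cO_2$ lies over $\Span_G$ via the cartesian product of $G$-sets, and a pair of morphisms is inert if both components are. By \cite[Thm. D]{St25a}, the functor $-\otimes\cO_2$ is left adjoint to $\underline{\Alg}^\otimes_{\cO_2}(-)$, and algebras over $\cO_1\otimes\cO_2$ are $\cO_1$-algebras in $\cO_2$-algebras.

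\begin{proof}[Proof of Corollary \ref{CASES COR}(ii)]
Let $\cA_i=\cA(V_i)$, formed with $T$ a point. Let $\cA=\cA_1\times_{(\Fin^G)^{op}}\cA_2$, which is the grid category of $(V_1,V_2)$ for $T=\{1,2\}$. There is a commutative square over $\Span_G$
\[
\begin{tikzcd}
\cA_1\times\cA_2\ar{r}{\lambda}\ar{d}[swap]{\mu_1\times\mu_2}&\cA\ar{d}{\mu}\\
\bE_{V_1}\times\bE_{V_2}\ar{r}&\bE^\square_{V_1\oplus V_2}
\end{tikzcd}
\]
in which the bottom map takes products of $G$-sets and of labels, and $\lambda$ takes the base change of both objects to $Z_1\times Z_2$. We must show that the bottom map induces an equivalence on $\Alg_{(-)}(\cC)$. By Theorem \ref{MAIN THM} it suffices to do so for the left and top maps.

When $T$ is a point, the functor $f$ factors as $\cB\to\cA_i\to\bE_{V_i}$, where the first functor sends $(a,R,X)$ to $(Z,X)$ and has the section $j$. So $\cA_i[\cW^{-1}]\to\bE_{V_i}$ is a retract of the equivalence of Proposition \ref{LOCAL PROP}, where $\cW$ again denotes the morphisms over invertible spans. Thus $\mu_i$ is a localization at a class of inert morphisms, and hence so is $\mu_1\times\mu_2$. Since every inert morphism of $\bE_{V_i}$ comes, up to equivalence, from one of $\cA_i$, the left map induces an equivalence.

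Let $\iota\colon\cA\to\cA_1\times\cA_2$ be the forgetful functor. Base change along the projections and along the diagonal gives inert natural transformations $\eta\colon\mathrm{id}\to\iota\lambda$ and $\epsilon\colon\lambda\iota\to\mathrm{id}$ with $\epsilon\lambda\circ\lambda\eta\simeq\mathrm{id}$. For $\Phi\in\Alg_{\cA_1\times\cA_2}(\cC)$, let $\Phi\iota\to\Phi^\natural$ be the pointwise cocartesian lift of the image of $\epsilon$ in $\Span_G$. By cancellation, $\Phi^\natural\in\Alg_\cA(\cC)$. For $F\in\Alg_\cA(\cC)$, the transformation $F\epsilon$ identifies $(F\lambda)^\natural$ with $F$. Conversely, the composite $\Phi\to\Phi\iota\lambda\to\Phi^\natural\lambda$ is pointwise inert and lies over the identity, so it is an equivalence. Hence $(-)^\natural$ is inverse to $\lambda^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{COM THM}]
The argument works for any $T$. The terminal $T$-family has grid category $\sF_T$, and $\cQ=\Com_G=\Span_G$, so the spaces $\cQ(b',g)$ are contractible. Lemma \ref{MINIMAL LEM} holds with the same proof, all labels being omitted, and now $\cL_0$ is the poset $P$. Since $T$ is nonempty, $P$ has the least element $S=T\times X$. So $\cL(b',g)$ is weakly contractible, and Theorem \ref{CRITERION THM} applies.
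\end{proof}

\begin{proof}[Proof of Corollary \ref{RETRACT COR}]
For a $G$-$\infty$-operad $\cC$, let $\Gamma\cC$ be the ordinary $\infty$-operad obtained by pulling back along the functor $\Fin_*\to\Span_G$ given by trivial actions. Take $T=G$, and use a subscript $n$ for the constructions associated to $\bE_n$.

The fiber of $\cA(\bE_n)$ over $Z=G/G$ is the usual category of operators of $\bE_n$, and the grid of a finite set $S$ is $\prod_GS$. Taking $R=X$ to be the diagonal defines a functor $\delta_n$ from this fiber to $\cB_n$. The composite $f_n\delta_n\colon\bE_n\to\Gamma\bE^\square_{n\rho}$ is an equivalence, because the $G$-fixed little boxes are exactly the powers $\prod_Gh$ of little disks $h$.

A map $\theta\colon\bE_m\to\bE_n$ induces functors $\cA(\theta)$ and $\cB(\theta)$, and by Theorem \ref{MAIN THM} its norm is determined by $N_e^G(\theta)\circ\mu_m\simeq\mu_n\circ\cA(\theta)$. Applying $(-)^\sharp$ gives $N_e^G(\theta)\circ f_m\simeq f_n\circ\cB(\theta)$. Restricting along $\delta_m$ gives
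\[
\Gamma N_e^G(\theta)\circ f_m\delta_m\simeq f_n\delta_n\circ\theta,
\]
naturally in $\theta$. So $\Gamma$ provides the retraction. Since $\Gamma$ and $N_e^G$ are functors, this restricts to automorphism groups.
\end{proof}

\subsection{Multisimplicial models}

For $[n]\in\Delta$, we number the unit intervals of $[n]$ by $1,\dots,n$. A map $\theta\colon[n']\to[n]$ induces the partial map $\alpha_\theta$ sending $i$ to $i'$ when $\theta(i'-1)<i\leq\theta(i')$. Recall that $\theta$ is \textit{inert} if it is the inclusion of a subinterval, and \textit{active} if it preserves endpoints. The map $\alpha_\theta$ is total exactly when $\theta$ is active, and this identifies active maps with monotone maps $\{1,\dots,n\}\to\{1,\dots,n'\}$.

\begin{definition}\label{DELTA DEF}
The objects of $\Delta_T^{op}$ are the pairs $a=(Z,n)$ of a finite $G$-set $Z$ and a $G$-invariant function $n\colon T\times Z\to\mathbb{N}$. A morphism $(Z,n)\to(Z',n')$ consists of a $G$-map $\varphi\colon Z'\to Z$ and a $G$-invariant family of maps
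\[
\theta_{t,z'}\colon[n'(t,z')]\to[n(t,\varphi(z'))].
\]
It is \textit{inert} if all $\theta_{t,z'}$ are inert, and \textit{active} if they are all active and $\varphi$ is bijective. The sets $S_{t,z}=\{1,\dots,n(t,z)\}$ and the maps $\alpha_\theta$ define a functor $\Delta_T^{op}\to\sF_T$, and we write $K(a)$ for the resulting grid.
\end{definition}

This is a grid category, with $\emptyset_Z=(Z,0)$ and $1_Z=(Z,1)$. Its inert and active morphisms form a factorization system, and inert morphisms $a\to1_Y$ correspond bijectively to $G$-maps $Y\to K(a)$.

\begin{proof}[Proof of Theorem \ref{SEGAL THM}]
Let $V=T\times\bR$. Let $\cA^{<}$ be the topological category with the objects of $\Delta_T^{op}$, whose morphisms are those of $\Delta_T^{op}$ together with a label of $\alpha_\theta$ in which the little intervals of each fiber appear from left to right in their given order. These spaces of labels are convex and nonempty, so $\cA^<\to\Delta_T^{op}$ is an equivalence. For the first claim it thus suffices to show that the composite $\cA^<\to\cA(V)\to\bE^\square_{\bR^T}$ is exhaustive.

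Since total monotone maps correspond to unique active maps, the proof of Lemma \ref{MINIMAL LEM} applies to $\cA^<$, with $S\subset\bar S$ given the induced order. It yields a coreflective subcategory $\cL_0^<$, which is a right fibration over a category $\cP^<$. The objects of $\cP^<$ are the $S\in P$ equipped with a $G$-invariant family of linear orders on the fibers $S_{t,z}$.

Suppose that $S\to S_2$ is a total map and that $S_2$ is so ordered. A label of $S\to S_2$ then determines a unique invariant ordering of $S$ for which the map is monotone and the label is order preserving. Therefore $\cD_V(S\to S_2)$ is the disjoint union, over the orderings of $S$, of the corresponding spaces of morphisms of $\cA^<$. For $S_2\in\cP^<$, this says that $\cP^<\to\cP$ is a right fibration whose fibers are the sets of orderings. For $S_2=S'$, it says that $\cL_0^<\to\cL_0$ is a fiberwise equivalence of right fibrations over $\cP$. Exhaustiveness thus follows from Proposition \ref{EXHAUST PROP}, and Theorem \ref{CRITERION THM} gives the first claim.

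For the second claim we recall the $G$-$\infty$-operad $\cS_G^\times$ of $G$-spaces (cf. \cite[\S2.4.1]{HA}, \cite{St25b}). Let $\mathsf{In}$ be the full subcategory of $\Fun([1],\Span_G)$ on the inert spans. The source functor $\mathsf{In}\to\Span_G$ is a cartesian fibration with fibers $(\Fin^G_{/K})^{op}$. By \cite[Cor. 3.2.2.12]{HTT}, the $\infty$-categories $\Fun((\Fin^G_{/K})^{op},\cS)$ form a cocartesian fibration over $\Span_G$, and $\cS_G^\times$ is its full subcategory of finite product preserving functors. The fiber of $\cS_G^\times$ over $G/H$ is the $\infty$-category of $H$-spaces, and its transport functors are restriction and coinduction.

Write $\cA=\Delta_T^{op}$ and $\hat\cA=\cA\times_{\Span_G}\mathsf{In}$, whose objects are the pairs $(a,Y\to K(a))$. By construction, $\Alg_\cA(\cS_G^\times)$ is the $\infty$-category of functors $\hat F\colon\hat\cA\to\cS$ which
\begin{itemize}
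\item[(a)] take finite disjoint unions in $Y$ to products;
\item[(b)] invert $(a,Y)\to(a',Y)$ for all inert $a\to a'$ and all $Y\to K(a')$.
\end{itemize}
Let $i\colon\cA\to\hat\cA$ be the fully faithful functor $a\mapsto(a,K(a))$. By (b), such a functor satisfies $\hat F(a,Y)\simeq\hat F(i(1_Y))$, and then (a) shows that $\hat F\circ i$ satisfies (\ref{SEGAL EQ}).

Conversely, let $F$ satisfy (\ref{SEGAL EQ}). Then $F$ inverts the inert morphisms $a\to1_{K(a)}$, and $Y\mapsto F(1_Y)$ takes finite disjoint unions to products. The right Kan extension $(i_*F)(a,Y)$ is a limit over the morphisms $u\colon a\to a'$ equipped with a lift to $Y$ of the left leg of the span $K(u)$. The objects with $u$ inert form a coreflective subcategory, by the factorization system on $\cA$. Inside it, the objects with $a'=1_{Y'}$ form a reflective subcategory, whose units $a'\to1_{K(a')}$ are inverted by $F$. This last subcategory is $(\Fin^G_{/Y})^{op}$, which has an initial object. Hence evaluation gives an equivalence
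\[
(i_*F)(a,Y)\simeq F(1_Y).
\]
It follows that $i_*F$ satisfies (a) and (b), and that $\hat F\to i_*i^*\hat F$ is an equivalence whenever $\hat F$ satisfies (a) and (b). Since $i$ is fully faithful, $i^*$ and $i_*$ are the required inverse equivalences.
\end{proof}

\end{document}
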